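\documentclass[12pt,twoside,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Hormander}{H\"ormander's theorem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Small Hankel operators and subharmonic weights]{Small Hankel operators on Fock spaces with arbitrary subharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spaces $F^p_u$ of holomorphic functions on a plane domain with weight $e^{-u}$. Assuming only that $\phi=u+v$ is subharmonic, we prove that the weak factorization $F^p_u\odot F^{p'}_v=F^1_\phi$ holds if and only if point evaluations have comparable norms on the two sides. Under this condition we describe the bounded and the compact small Hankel operators. When the Riesz measure of $\phi$ is infinite and has no atoms, we also show that Nehari's theorem holds on all the Fock spaces $F^2_{\alpha\phi}$, $\alpha>0$, exactly when this measure is uniformly perfect. The main tool is a decomposition of $F^1_\phi$ valid for every domain and every subharmonic weight.
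\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C$ be a domain. By a \emph{weight} we mean a measurable function $u$ on $\Omega$ which is finite almost everywhere and locally bounded above. For $1\le p\le\infty$, let $F^p_u$ be the Banach space of holomorphic functions $f$ on $\Omega$ with
\[
\|f\|_{F^p_u}:=\|fe^{-u}\|_{L^p(\Omega,dm)}<\infty,
\]
where $m$ is the area measure. These are Fock spaces if $\Omega=\C$, and Bergman spaces otherwise. The evaluation at $z\in\Omega$ has norm
\[
E^p_u(z):=\sup\{|f(z)|:\ \|f\|_{F^p_u}\le1\}.
\]

Let $u,v$ be weights and let $\phi=u+v$. The weak product $F^p_u\odot F^{p'}_v$ is the Banach space of the sums $f=\sum_jg_jh_j$ with $\sum_j\|g_j\|_{F^p_u}\|h_j\|_{F^{p'}_v}<\infty$, and $\|f\|_\odot$ is the infimum of the latter sums. By H\"older's inequality it is contained in $F^1_\phi$. A \emph{bounded Hankel form} is a form $\Lambda(g,h)=L(gh)$, where $L$ is a bounded functional on the weak product. The associated operator from $F^p_u$ to $(F^{p'}_v)^*$ is a \emph{small Hankel operator}. We call $b\in L^\infty(\Omega)$ a \emph{bounded symbol} of $\Lambda$ if
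\[
\Lambda(g,h)=\int_\Omega gh\,\overline b\,e^{-\phi}\,dm .
\]
For $p=2$ and $u=v$ the operator is then $g\mapsto\overline{P(b\overline g)}$, where $P$ is the Bergman projection.

Our aim is to decide for which weights the weak product is the whole of $F^1_\phi$, so that the analogue of Nehari's theorem holds: every bounded Hankel form has a bounded symbol.

This is the case for the standard Bergman spaces \cite{CRW} and for the classical Fock spaces \cite{JPR,Zhu}. Cascante, F\`abrega, Pascuas and Pel\'aez \cite{CFPP} proved it for the weights $\alpha|z|^{2\ell}$, where $\ell$ is a positive integer. They conjectured that their results extend to subharmonic weights with doubling Laplacian. The case of real $\ell\ge1$ on $\C^n$ was settled in \cite{CFP1}, and perturbations of Muckenhoupt type are treated in \cite{CFP2}. The method of \cite{CFPP,CFP1} is to factor an explicitly known Bergman kernel. Here we allow every subharmonic weight on every domain. In this generality the factorization may fail, and we determine exactly when it holds.

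\begin{thm}\label{thm:main1}
Let $1\le p\le\infty$ and let $u,v$ be weights on $\Omega$ such that $\phi=u+v$ is subharmonic. The following conditions are equivalent:
\begin{enumerate}
\item $F^p_u\odot F^{p'}_v=F^1_\phi$.
\item The weak product is dense in $F^1_\phi$, and every bounded Hankel form on $F^p_u\times F^{p'}_v$ has a bounded symbol.
\item There is $M\ge1$ such that
\begin{equation}\label{eqn:test}
E^1_\phi(z)\le M\,E^p_u(z)\,E^{p'}_v(z)\qquad(z\in\Omega).
\end{equation}
\end{enumerate}
If \eqref{eqn:test} holds, then $\|f\|_\odot\le C_M\|f\|_{F^1_\phi}$, and every bounded Hankel form $\Lambda$ has a symbol $b$ with $\|\Lambda\|\le\|b\|_\infty\le C_M\|\Lambda\|$. The constant $C_M$ depends only on $M$.
\end{thm}

For $p=2$ and $u=v$, the right hand side of \eqref{eqn:test} is $M$ times the Bergman kernel on the diagonal. No off-diagonal estimate is needed, and neither is the boundedness of the Bergman projection. When the weak product is dense, \eqref{eqn:test} says that the rank one forms $\Lambda_z(g,h)=g(z)h(z)$ have symbols with $\|b\|_\infty\le M\|\Lambda_z\|$. Thus Nehari's theorem only has to be tested on these forms.

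The same condition gives a description of compactness.

\begin{thm}\label{thm:main2}
Let $1<p<\infty$ and assume that the conditions of Theorem~\ref{thm:main1} hold. Then a small Hankel operator from $F^p_u$ to $(F^{p'}_v)^*$ is compact if and only if it has a symbol in $C_0(\Omega)$.
\end{thm}

If one considers, as in \cite{CFPP}, the whole scale of weights $\alpha\phi$, the answer becomes geometric. Let $\mu=\frac1{2\pi}\Delta\phi$, with the convention that
\[
\mu(S)=\infty\quad\text{whenever } S\not\subset\Omega .
\]
We say that $\mu$ is \emph{uniformly perfect} if for every $s>0$ there is $\delta\in(0,\frac12)$ such that, for all $z\in\C$ and $t>0$,
\begin{equation}\label{eqn:perfect}
\mu\bigl(\overline D(z,t)\bigr)\ge s\quad\Longrightarrow\quad
\mu\bigl(\{w:\ t<|w-z|<t/\delta\}\bigr)\ge\delta .
\end{equation}

\begin{thm}\label{thm:main3}
Let $\phi$ be subharmonic on $\C$. Assume that $\mu$ has no atoms and that $\mu(\C)=\infty$. The following conditions are equivalent:
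\begin{enumerate}
\item $\mu$ is uniformly perfect.
\item $F^2_{\alpha\phi}\odot F^2_{\beta\phi}=F^1_{(\alpha+\beta)\phi}$, for all $\alpha,\beta>0$.
\item For all $\alpha>0$, every bounded Hankel form on $F^2_{\alpha\phi}\times F^2_{\alpha\phi}$ has a bounded symbol.
\end{enumerate}
Moreover, {\rm(1)} implies {\rm(2)} and {\rm(3)} for every subharmonic weight on every domain.
\end{thm}

Condition \eqref{eqn:perfect} is much weaker than doubling. It holds for $\phi=|\Im z|$. It also holds whenever $\Delta\phi$ is a subharmonic function on $\C$, for instance for $\phi=e^{|z|^2}$ and for $\phi=|f|^2$ with $f$ any entire function. For $\phi=0$ it means that the complement of $\Omega$ in the sphere is uniformly perfect, so the unweighted Bergman spaces of such a domain satisfy $A^2\odot A^2=A^1$. In the special case of doubling weights, the peak functions of \cite{MMO} give \eqref{eqn:test} for $u=v$ and every $p$.

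Theorem~\ref{thm:main1} is derived from a result on $F^1_\phi$ alone, which needs no hypothesis on the weight. Put
\[
r(z):=\sup\{t\ge0:\ \mu(D(z,t))\le\tfrac45\}\quad(z\in\C),\qquad \Omega_0:=\{r>0\}.
\]
The set $\Omega\setminus\Omega_0$ consists of atoms of mass at least $\frac45$, so it is discrete in $\Omega$. If $F^1_\phi\ne\{0\}$, then $E^1_\phi>0$ on $\Omega_0$, and we write $f^*:=|f|/E^1_\phi$.

\begin{thm}\label{thm:main4}
Let $\phi$ be subharmonic on $\Omega$, with $F^1_\phi\neq\{0\}$, and let $0<\e<1$. There are Lipschitz functions $\chi_i:\C\to[0,1]$, forming a locally finite partition of unity on $\Omega_0$, such that:
\begin{enumerate}
\item Each $\nabla\chi_i$ has compact support in $\Omega_0$, and $\supp\chi_i$ has at most one point outside $\Omega_0$. At most one $\chi_i$ has unbounded support.
\item For $f\in F^1_\phi$, the oscillation of $f^*$ on $\Omega_0\cap\supp\chi_i$ is at most $\e\|f\|_{F^1_\phi}$.
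\item For $f\in F^1_\phi$,
\[
\sum_i\int_{\Omega_0}f^*\,\frac{|\nabla\chi_i|}{r}\,dm\le C_\e\|f\|_{F^1_\phi},
\]
where $C_\e$ depends only on $\e$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:l1}
For every subharmonic weight $\phi$ on every plane domain, $F^1_\phi$ is finite dimensional or isomorphic to $\ell^1$.
\end{cor}

For $\phi=0$ the corollary is known, see \cite{Fle}.

The difficulty in Theorem~\ref{thm:main4} is that $E^1_\phi(z)$ may be far smaller than the bound given by the mean value inequality on $D(z,r(z))$. So (3) is not a local estimate, and some $\chi_i$ must live on annuli of large modulus. We split $\Omega_0$ into such annuli and a thick part, in the spirit of the thick--thin decomposition of a hyperbolic domain (compare \cite{BP}). In the thick part we use H\"ormander's theorem, and in the annuli we move zeros. The factorization then comes from a Cauchy formula which combines Vitushkin's localization \cite{Vit} with the weight factors of Berndtsson and Andersson \cite{BA}.

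Rank one operators were used as an obstruction to the existence of bounded symbols on model spaces in \cite{BCFMT}. For those spaces the relation with weak factorization is in \cite{BBK}, and the bounded symbol problem has recently been solved in \cite{Looi,Ma}. We do not use these results.

Section~\ref{sect:prelim} contains the local estimates and the decomposition of $\Omega_0$. Theorem~\ref{thm:main4} is proved in Section~\ref{sect:4}. Theorems~\ref{thm:main1}, \ref{thm:main2} and \ref{thm:main3} are proved in Sections~\ref{sect:1}, \ref{sect:2} and \ref{sect:3}, respectively.

\subsection{Notations}
The exponent $p'$ is given by $1/p+1/p'=1$. We write $D(z,t)$ and $\overline D(z,t)$ for open and closed discs, with $\overline D(z,0)=\{z\}$, and $\D=D(0,1)$. If $D$ is a disc, $aD$ is the concentric disc with $a$ times its radius. Unless we say otherwise, the constants $c,C$ and those implicit in $\lesssim$ are absolute. All our statements are invariant under affine changes of variable.

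\section{Preliminaries}\label{sect:prelim}

We will use the following form of the $L^2$ estimate for $\db$.

\begin{Hormander}[{\cite[Theorem 4.2.6]{Hor}}]
Let $\psi$ be subharmonic on $\Omega$ and let $a>0$. The equation $\db V=\gamma$ has a solution with
\[
a\int_\Omega|V|^2e^{-\psi}(1+|z|^2)^{-a}\,dm\le\int_\Omega|\gamma|^2e^{-\psi}(1+|z|^2)^{2-a}\,dm,
\]
provided that the right hand side is finite.
\end{Hormander}

Theorems~\ref{thm:main1} and \ref{thm:main2} are trivial if $F^1_\phi=\{0\}$. Until the end of Section~\ref{sect:2} we assume that $F^1_\phi\ne\{0\}$, and we write
\[
\|f\|:=\int_\Omega|f|e^{-\phi}dm,\qquad E:=E^1_\phi,\qquad d\nu:=Ee^{-\phi}dm .
\]
The norm $\|f\|$ is also used for non-holomorphic $f$. By Montel's theorem, for $z\in\Omega$ there is $q_z\in F^1_\phi$ with $\|q_z\|\le1$ and $q_z(z)=E(z)$.

\subsection{Local estimates}
The function $r$ is finite. Otherwise $\Omega=\C$ and $\phi\le\Re H+\frac45\log(1+|z|)$ with $H$ entire, which forces $F^1_\phi=\{0\}$. It is clear that $r$ is $1$-Lipschitz.

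Let $D=D(z,t)$, with $0<t\le r(z)/4$. The Riesz decomposition on $D$ reads
\[
\phi=\Re H+U,\qquad U(w)=\int_D\log\frac{|w-y|}{2t}\,d\mu(y)\le0,
\]
with $H$ holomorphic on $D$. Since $\frac94\mu(D)\le\frac95<2$, Jensen's inequality and the mean value inequality give, for $f$ holomorphic,
\begin{equation}\label{eqn:local}
\int_De^{-9U/4}dm\lesssim t^2,\qquad
\sup_{\frac12D}|fe^{-H}|\lesssim\frac1{t^2}\int_D|f|e^{-\phi}dm .
\end{equation}
When $t=r(z)/4$ we denote $D$ and $H$ by $D_z$ and $H_z$.

\begin{lem}\label{lem:local}
Let $z\in\Omega_0$ and $f\in F^1_\phi$.
\begin{enumerate}
\item $\nu(\frac12D_z)\lesssim1$ and $\|f/(\cdot-z)\|\lesssim\|f\|/r(z)$.
\item $E(z)>0$, and
\[
\rho(z):=\frac1{E(z)}\sup\{|g'(z)|:\ g\in F^1_\phi,\ \|g\|\le1,\ g(z)=0\}\lesssim\frac1{r(z)}.
\]
\item $\limsup_{w\to z}|f^*(w)-f^*(z)|/|w-z|\le4\rho(z)\|f\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eqn:local} and H\"older's inequality. It shows that a zero at $z$ can be divided out, and this gives (2).

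For (3), let $\|f\|\le1$ and $q=q_z$. The function $f-f(z)q/q(z)$ vanishes at $z$ and has norm at most $2$, so $|(f/q)'(z)|\le2\rho(z)$. The functions $f/q$ are uniformly bounded near $z$. Hence
\[
|(f/q)(w)-(f/q)(z)|\le(2\rho(z)+o(1))|w-z|,
\]
uniformly in $f$. The same bound then holds for $E/|q|=\sup_f|f/q|$, which equals $1$ at $z$. Since $f^*$ is the quotient of $|f/q|$ by $E/|q|$, we get (3).
\end{proof}

\subsection{A localization inequality}
For distinct $\zeta,w\in\Omega_0$ let
\[
\tau(\zeta,w):=\inf\Bigl(\|S\|+\frac{|S(\zeta)|}{E(\zeta)}\Bigr),
\]
where $S$ ranges over the functions such that $S-1/(\cdot-w)$ is holomorphic on $\Omega$. The choice $S=q_w/(E(w)(\cdot-w))$ shows that
\begin{equation}\label{eqn:tau}
\tau(\zeta,w)\lesssim\frac1{E(w)}\Bigl(\frac1{r(w)}+\frac1{|\zeta-w|}\Bigr).
\end{equation}

\begin{lem}\label{lem:cut}
Let $\chi:\C\to[0,1]$ be Lipschitz, with $\nabla\chi$ compactly supported in $\Omega_0$, and let $\chi=1$ near $\zeta\in\Omega_0$. Then, for $f\in F^1_\phi$,
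\[
f^*(\zeta)\le\|\chi f\|+\int|f(w)|\,|\nabla\chi(w)|\,\tau(\zeta,w)\,dm(w).
\]
\end{lem}

\begin{proof}
The competitors in the definition of $\tau$ are the functions $q/(q(w)(\cdot-w))$, with $q$ holomorphic. For fixed $q$, the quantity to be minimized is, by \eqref{eqn:local}, continuous in $w$ near any point where it is finite. So countably many $q$ suffice to compute $\tau(\zeta,\cdot)$, and we can choose competitors $S_w$, measurably in $w$, for which this quantity is at most $2\tau(\zeta,w)$. Since $\db S_w=\pi\delta_w$, the function
\[
F:=\chi f-\frac1\pi\int f(w)\,\db\chi(w)\,S_w\,dm(w)
\]
is holomorphic on $\Omega$. The inequality $|F(\zeta)|\le E(\zeta)\|F\|$ gives the result.
\end{proof}

\subsection{The necks and the thick part}
Since $r$ is $1$-Lipschitz,
\[
d(z,w):=\log\Bigl(1+\frac{|z-w|}{\min(r(z),r(w))}\Bigr)
\]
is a metric on $\Omega_0$, and $r(z)/r(w)\le e^{d(z,w)}$. Its balls $B(z,R)$ are relatively compact in $\Omega_0$. Their measure with respect to $dm/r^2$ lies between two positive constants depending only on $R$.

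We call $z\in\Omega_0$ a \emph{branch point} if there are $x_1,x_2\in\overline D(z,100\,r(z))$ with
\begin{equation}\label{eqn:branch}
|x_1-x_2|\ge r(x_1)+r(x_2)+r(z)/100 .
\end{equation}
The set $G$ of branch points is closed in $\Omega_0$.

A \emph{neck} with centre $x\in\C$ is a set
\[
N=\bigcup_{j\in J}A_j,\qquad A_j=\{y:\ 2^j\le|y-x|\le2^{j+1}\},
\]
where $J$ is an interval of integers with at least three elements. If $J$ is unbounded below we add the point $x$ to $N$. The \emph{ends} of $N$ are its first and last rings, when they exist. We put $A_j^+=A_{j-1}\cup A_j\cup A_{j+1}$ and $N^+=\bigcup_{j\in J}A_j^+$. The \emph{cutoff} $\chi_N$ is the continuous function which vanishes outside $N$, is affine in $|y-x|$ on each end, and equals $1$ on the rest of $N$.

\begin{prop}\label{prop:necks}
There are an absolute constant $R_1$ and a countable family of necks with the following properties, where $T$ denotes the union of their ends and of $\Omega_0\setminus\bigcup N$.
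\begin{enumerate}
\item The sets $N^+$ are pairwise disjoint. If $x$ is the centre of $N$, then $r(y)\ge|y-x|/4$ on $N^+$, and $r(y)\le2|y-x|$ on the ends of $N$.
\item $d(y,G)\le R_1$ for every $y\in T$.
\item If $G\ne\emptyset$, every $y\in N\cap\Omega_0$ is at distance at most $d(y,G)+R_1$ from an end of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z\in\Omega_0$ satisfy $e^{d(z,G)}>10^6$. Let $x$ minimize $r$ on $\overline D(z,100\,r(z))$, and put $\ell(y)=r(x)+|y-x|$, so that $r\le\ell$. Since $z\notin G$, we have $|x-z|\le3r(z)$ and $\ell(z)\le4r(z)$.

Suppose that $y_0\in\Omega_0\setminus G$ and $\ell(y_0)\le4r(y_0)$. We claim that
\begin{equation}\label{eqn:propagate}
\ell(y)\le4r(y)\quad\text{whenever}\quad\ell(y_0)/2\le\ell(y)\le2\ell(y_0).
\end{equation}
Indeed, $x,y\in\overline D(y_0,12\,r(y_0))$. As $y_0\notin G$ and $r(y_0)\le2\ell(y)$, it follows that
\[
\tfrac{49}{50}\,\ell(y)\le2r(x)+r(y).
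\]
If $|y-z|\le100\,r(z)$, then $r(x)\le r(y)$. Otherwise $|y-x|\ge97\,r(x)$. In both cases we get \eqref{eqn:propagate}.

By \eqref{eqn:propagate}, $e^{d(z,\cdot)}\le9$ on the level set $\{\ell=\ell(z)\}$, so this set does not meet $G$. Let $(a,b)\subset(0,\infty)$ be the largest open interval containing $\ell(z)$ such that $\mathcal R:=\{a<\ell<b\}$ does not meet $G$. Iterating \eqref{eqn:propagate}, we obtain $\ell\le4r$ on $\{a/2<\ell<2b\}$. Therefore
\begin{equation}\label{eqn:levels}
e^{d(y,y')}\le9\,\ell(y')/\ell(y)\qquad(a/2<\ell(y)\le\ell(y')<2b).
\end{equation}
By maximality, $G$ meets $\{\ell=a\}$ if $a>0$, and it meets $\{\ell=b\}$ if $b<\infty$. Let $y\in\mathcal R$ and $y'\in\Omega_0$. If $\ell(y')\le a$, then $e^{d(y,y')}\ge r(y)/r(y')\ge\ell(y)/(4a)$. If $\ell(y')\ge b$, then $|y-y'|\ge b-\ell(y)$ and $e^{d(y,y')}\ge b/\ell(y)$. Thus
\begin{equation}\label{eqn:depth}
\frac14\min\Bigl(\frac{\ell(y)}a,\frac b{\ell(y)}\Bigr)\le e^{d(y,G)}\le
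9\min\Bigl(\frac{\ell(y)}a,\frac b{\ell(y)}\Bigr)\qquad(y\in\mathcal R).
\end{equation}

Let $W$ be the component of $\{y\in\Omega_0:e^{d(y,G)}>9\}$ that contains $z$, and let $\mathcal R':=\{40a<\ell<b/40\}$. By \eqref{eqn:levels}, $W$ avoids the levels $a$ and $b$. Since $\mathcal R'$ is connected, \eqref{eqn:depth} gives
\[
z\in\mathcal R'\subset W\subset\mathcal R .
\]
Let $N$ be the neck with centre $x$ and $J=\{j:A_j^+\subset\mathcal R'\}$. We have $r(x)\le a$ if $a>0$, and $10^5a\le\ell(z)\le10^{-5}b$. Hence $J$ has at least three elements. The neck has a first ring exactly when $a>0$, and a last ring exactly when $b<\infty$. Their radii are comparable to $a$ and $b$, and $\ell(y)\le2|y-x|$ on them. By \eqref{eqn:depth}, $d(\cdot,G)\lesssim1$ on the ends and on $W\setminus N$.

Now choose one such point $z$, and the corresponding neck, in every component $W$ that contains a point with $e^{d(z,G)}>10^6$. This family satisfies (1) and (2). Property (3) follows from \eqref{eqn:levels} and \eqref{eqn:depth}.
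\end{proof}

We fix this family and call $T$ the \emph{thick part}. By (1), each end has bounded $d$-diameter, and its measure with respect to $dm/r^2$ is at least $c$. So a ball of radius $R$ meets at most $C_R$ ends. In particular, the family of necks is locally finite in $\Omega_0$.

\section{Proof of Theorem~\ref{thm:main4}}\label{sect:4}

\subsection{Estimates on the thick part}
Between distant points of $T$ there is a bound for $\tau$ which, unlike \eqref{eqn:tau}, does not involve $E$.

\begin{lem}\label{lem:pole}
There is an absolute constant $R_2$ such that
\[
\tau(\zeta,w)\lesssim r(w)\,e^{-\Re H_w(w)}\qquad(\zeta,w\in T,\ d(\zeta,w)\ge R_2).
\]
\end{lem}

\begin{proof}
For $z\in\Omega_0$ consider the chordal metric on the Riemann sphere
\[
[y,y']_z:=\frac{r(z)|y-y'|}{\langle y\rangle_z\langle y'\rangle_z}\le1,\qquad
\langle y\rangle_z:=(r(z)^2+|y-z|^2)^{1/2}.
\]
Call a compact subset $Q$ of the sphere \emph{heavy} if $\mu(Q)\ge\frac45$. The set $\{\infty\}$ and all the discs $\overline D(x,r(x))$ are heavy. By \eqref{eqn:branch} and Proposition~\ref{prop:necks}(2), for each $z\in T$ there are three heavy sets whose mutual distances in the metric $[\cdot,\cdot]_z$ are at least $2c_0$. Here $c_0>0$ is absolute.

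The affine map $y\mapsto(r(\zeta)y+\zeta-w)/r(w)$ is the composition of a rotation of the sphere, a dilation and another rotation. The dilation factor tends to infinity with $d(\zeta,w)$. So, if $R_2$ is large, there are points $a,b$ of the sphere such that every $y$ satisfies
\[
[y,a]_w<c_0/2\qquad\text{or}\qquad[y,b]_\zeta<c_0/2 .
\]
Two of the three sets attached to $w$, say $Q_1,Q_2$, lie in $\{[\cdot,a]_w\ge c_0\}$. Two of the sets attached to $\zeta$, say $Q_3,Q_4$, lie in $\{[\cdot,b]_\zeta\ge c_0\}$, and hence in $\{[\cdot,a]_w<c_0/2\}$. Thus the three sets $Q_1$, $Q_2$ and $Q_3\cup Q_4$ have mutual distances at least $c_0/2$ in the metric $[\cdot,\cdot]_w$.

Next, $[y,y']_w=k(y)k(y')[y,y']_\zeta$, where $k(y)$ is a constant multiple of $\langle y\rangle_\zeta/\langle y\rangle_w$. The inequalities $\langle y\rangle_w\le\langle\zeta\rangle_w+|y-\zeta|$ and $r(\zeta)\le\sqrt2\langle\zeta\rangle_w$ show that $k(\zeta)\le2k(y)$ for all $y$. If $y_3\in Q_3$ and $y_4\in Q_4$, then $[y,y_3]_\zeta+[y,y_4]_\zeta\ge2c_0$, so
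\begin{equation}\label{eqn:chord}
[y,\zeta]_w\le k(y)k(\zeta)\le c_0^{-1}\bigl([y,y_3]_w+[y,y_4]_w\bigr).
\end{equation}

We may assume that $w=0$ and $r(w)=1$, and we drop the subscript $w$. Note that $|\zeta|\ge\frac12$. Each $Q_i$ carries a probability measure $\lambda_i$ with $\frac45\lambda_i\le\mu$ on $\Omega$: a point mass outside $\Omega$, or a multiple of $\mu|_{Q_i}$. Define
\[
\omega(y):=\frac{[y,\zeta]^2}{(1+|y|^2)^2}\prod_{i=1}^4\exp\Bigl(-\frac85\int\log[y,y_i]\,d\lambda_i(y_i)\Bigr).
\]
By \eqref{eqn:chord} and the separation of $Q_1$, $Q_2$ and $Q_3\cup Q_4$,
\[
[y,\zeta]^2\prod_{i=1}^4[y,y_i]^{-8/5}\lesssim\sum_{i=1}^4[y,y_i]^{-8/5}\qquad(y_i\in Q_i).
\]
So Jensen's inequality gives $\int_\C\omega\,dm\lesssim1$. Also, $\omega\ge c$ on $D_0=D(0,\frac14)$. The sets $Q_i$ are disjoint and $4\cdot\frac45-3=\frac15$. Therefore, almost everywhere,
\[
2\phi+\log\omega=\psi_0+2\log|y-\zeta|+\tfrac15\log(1+|y|^2),
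\]
with $\psi_0$ subharmonic on $\Omega$.

Fix $\xi\in C_c^\infty(D_0)$ with $\xi=1$ on $\frac12D_0$. By H\"ormander's theorem and \eqref{eqn:local}, there is $V$ with
\[
\db V=\frac{e^{H_0}\,\db\xi}{y},\qquad\int_\Omega|V|^2\,\frac{e^{-2\phi}}{\omega}\,dm\lesssim1 .
\]
The Cauchy--Schwarz inequality gives $\|V\|\lesssim1$. Near $\zeta$ the function $V$ is holomorphic and $\psi_0$ is bounded above, so $V(\zeta)=0$. Hence
\[
S:=e^{-H_0(0)}\bigl(\xi e^{H_0}/y-V\bigr)
\]
is a competitor for $\tau(\zeta,0)$ with $S(\zeta)=0$ and $\|S\|\lesssim e^{-\Re H_0(0)}$.
\end{proof}

\begin{prop}\label{prop:thick}
For $f\in F^1_\phi$,
\[
\int_Tf^*\,\frac{dm}{r^2}+\sum_{A}\sup_Af^*\lesssim\|f\|,
\]
where $A$ runs over the ends of the necks.
\end{prop}

\begin{proof}
Let $\zeta\in T$ and let $\mathcal S_\zeta$ be the set of necks that meet $B(\zeta,R_2)$. By Proposition~\ref{prop:necks}, each of them has an end at bounded distance from $\zeta$. In particular, $\mathcal S_\zeta$ is finite. Put $\xi=\min\bigl(1,(R_2+1-d(\cdot,\zeta))_+\bigr)$, extended by zero outside $\Omega_0$, and
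\[
\chi:=\xi\Bigl(1-\sum_N\chi_N\Bigr)+\sum_{N\in\mathcal S_\zeta}\chi_N .
\]
Then $\chi=1$ on $B(\zeta,R_2)$, $|\nabla\chi|\lesssim1/r$, and $\nabla\chi=0$ almost everywhere outside $T$. By Lemma~\ref{lem:pole} and \eqref{eqn:local},
\[
|f(w)|\,|\nabla\chi(w)|\,\tau(\zeta,w)\lesssim\frac1{r(w)^2}\int_{D_w}|f|e^{-\phi}dm .
\]
If $w$ is in an end of $N$, then $D_w\subset N^+$. So Lemma~\ref{lem:cut} and Fubini's theorem give
\begin{equation}\label{eqn:thick}
f^*(\zeta)\lesssim\int_{B(\zeta,R_2+2)}|f|e^{-\phi}dm+\sum_{N\in\mathcal S_\zeta}\int_{N^+}|f|e^{-\phi}dm .
\end{equation}
Let $\{z_k\}$ be a maximal $1$-separated subset of $T$, and let $T_k=T\cap B(z_k,1)$. For any choice of $\zeta_k\in T_k$, the balls $B(\zeta_k,R_2+2)$ have bounded overlap, and each neck belongs to a bounded number of the sets $\mathcal S_{\zeta_k}$. Hence \eqref{eqn:thick} gives $\sum_k\sup_{T_k}f^*\lesssim\|f\|$. This suffices, since each $T_k$ has bounded measure with respect to $dm/r^2$ and meets a bounded number of ends.
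\end{proof}

\subsection{Estimates on the necks}
Fix a neck $N$ of our family, and assume that its centre is $0$. Put
\[
\nu_j:=\nu(A_j),\qquad\eta_j:=\sup_{z\in A_j}|z|\rho(z).
\]
By Lemma~\ref{lem:local}, these numbers are at most an absolute constant $C_0$ for all the rings of $N^+$.

Starting from any index and moving in both directions, we divide $J$ into intervals $I$, called \emph{blocks}, with $\sum_{j\in I}\nu_j\le3C_0$. We do this so that every block, except possibly a first one and a last one, is \emph{full}: it is finite and $\sum_{j\in I}\nu_j\ge2C_0$.

\begin{lem}\label{lem:blocks}
Let $f\in F^1_\phi$, $s_j=\sup_{A_j}f^*$ and $s_{\pm\infty}=0$. Then
\[
\sum_I\sup_{j\in I}s_j\lesssim\int_{N^+}|f|e^{-\phi}dm+s_{\inf J}+s_{\sup J}.
\]
\end{lem}

\begin{proof}
Call $j\in J$ \emph{regular} if $\nu_{j-1}\le4\nu_j$ and $\nu_{j+1}\le4\nu_j$. We claim that
\begin{equation}\label{eqn:regular}
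\nu_js_j\lesssim\int_{A_j^+}|f|e^{-\phi}dm\qquad(j\text{ regular}).
\end{equation}
We may assume that $j=0$. For $z\in A_0$ let $\Delta_z=D(z,c_1)$. If $c_1$ is small, then $4\Delta_z\subset A_0^+\cap D_z$ and, by Lemma~\ref{lem:local}, $E/2\le|q_z|\le E$ on $4\Delta_z$. Write $\phi=\Re H+U$ on $4\Delta_z$. The function $\Phi=q_ze^{-H}$ has no zeros there, and \eqref{eqn:local} gives
\[
\sup_{3\Delta_z}|\Phi|\lesssim\nu(4\Delta_z)\le9\nu_0,\qquad
\nu(2\Delta_z)\lesssim\sup_{2\Delta_z}|\Phi|,\qquad
\inf_{2\Delta_z}|\Phi|\lesssim\nu(\Delta_z).
\]
Suppose that $\nu(2\Delta_z)\ge\gamma\nu_0$. Harnack's inequality for $\log(C\nu_0/|\Phi|)$ shows that $|\Phi|\ge\gamma'\nu_0$ on $2\Delta_z$, where $\gamma'>0$ depends only on $\gamma$. It follows that $\nu(2\Delta_{z'})\ge c\gamma'\nu_0$ for all $z'\in A_0\cap\Delta_z$. Some $z\in A_0$ satisfies $\nu(2\Delta_z)\ge c\nu_0$, and from it we reach every point of $A_0$ in a bounded number of such steps. Hence, for all $z\in A_0$,
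\[
\nu_0\lesssim|\Phi(z)|=E(z)e^{-\Re H(z)}.
\]
Together with \eqref{eqn:local}, this proves \eqref{eqn:regular}.

Let $I$ be a full block and $\Sigma=\sum_{j\in I}\nu_j$. The indices which are not regular contribute to $\Sigma$ at most
\[
\frac14\sum_{j\in I}(\nu_{j-1}+\nu_{j+1})\le\frac{\Sigma+C_0}2 .
\]
So the regular ones contribute at least $C_0/2$. By \eqref{eqn:regular} there is $j(I)\in I$ with
\[
s_{j(I)}\lesssim\sum_{j\in I}\int_{A_j^+}|f|e^{-\phi}dm .
\]

Now let $\inf J\le i<j<k\le\sup J$, where $i$ and $k$ may be infinite. Apply Lemma~\ref{lem:cut} and \eqref{eqn:tau} to the cutoff of the neck $\bigcup_{i\le n\le k}A_n$. Since
\[
\int_{A_n}2^{-n}\bigl(2^{-n}+|\zeta-w|^{-1}\bigr)\,dm(w)\lesssim1,
\]
we get
\[
s_j\lesssim\sum_{i\le n\le k}\int_{A_n}|f|e^{-\phi}dm+s_i+s_k .
\]
For $j\in I$, take $k=j(I')$ if $I$ is followed by a full block $I'$. Otherwise take $k=\sup J$; this happens for at most two blocks $I$. Choose $i$ in the same way on the other side. The extreme indices of $J$ need no estimate, and summing over $I$ proves the lemma.
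\end{proof}

A block may contain arbitrarily many rings. Nevertheless, we have the following bound.

\begin{lem}\label{lem:length}
For every block $I$, $\sum_{j\in I}\eta_j\lesssim1$.
\end{lem}

\begin{proof}
A block is the union of a bounded number of single indices and of intervals on which $\sum\nu_j\le\frac12$. So we may assume that $I$ is an interval of the second kind. Let $0\le a<b\le\infty$ be the radii of the annulus $\bigcup_{j\in I}A_j$.

Let $0<\lambda<1$, and let $\zeta_1,\zeta_2$ be points of this annulus, with moduli $t_1\le t_2$, such that $t_k\rho(\zeta_k)>\lambda$ for $k=1,2$. We claim that
\begin{equation}\label{eqn:three}
\min\Bigl(\frac{t_1}a,\frac{t_2}{t_1},\frac b{t_2}\Bigr)\lesssim\lambda^{-2}.
\end{equation}
We may assume that $t_2/t_1\ge C_1\lambda^{-2}$, with $C_1$ large. Choose $g_k$ in the unit ball of $F^1_\phi$ with $g_k(\zeta_k)=0$ and $t_k|g_k'(\zeta_k)|\ge\lambda E(\zeta_k)$. Put $h_k=t_kg_k/(z-\zeta_k)$. Since $zh_k=t_kg_k+\zeta_kh_k$, Lemma~\ref{lem:local}(1) gives
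\[
\|h_k\|\lesssim1,\qquad\|zh_k\|\lesssim t_k,\qquad|h_k(\zeta_k)|\ge\lambda E(\zeta_k).
\]
Let $h=h_2-\gamma h_1$, where $\gamma=h_2(\zeta_1)/h_1(\zeta_1)$. We have $|\gamma|\lesssim1/\lambda$ and $|h_1(\zeta_2)|\lesssim E(\zeta_2)t_1/t_2$. Therefore
\[
h(\zeta_1)=0,\qquad|h(\zeta_2)|\ge\tfrac\lambda2E(\zeta_2),\qquad\|h\|\lesssim\tfrac1\lambda,\qquad\|zh\|\lesssim t_2 .
\]
Now we move the zero $\zeta_1$ to the centre, by setting $q=zh/(z-\zeta_1)$. The identities $q=h+\zeta_1q/z$ and $zq=zh+\zeta_1q$ give
\[
\|q/z\|\lesssim\frac1{\lambda t_1},\qquad\|q\|\lesssim\frac1\lambda,\qquad\|zq\|\lesssim t_2 .
\]
Moreover, $\|q\|\ge q^*(\zeta_2)\ge\lambda/4$. The annulus has $\nu$-measure at most $\frac12$, so it carries at most half of $\|q\|$. Hence
\[
\frac\lambda8\le\frac{\|q\|}2\le a\|q/z\|+\frac{\|zq\|}b\lesssim\frac a{\lambda t_1}+\frac{t_2}b,
\]
and \eqref{eqn:three} follows.

By \eqref{eqn:three}, at most $C\log(2/\lambda)$ indices $j\in I$ satisfy $\eta_j>\lambda$. Since $\eta_j\le C_0$, integration in $\lambda$ completes the proof.
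\end{proof}

\subsection{Construction of the partition}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
By Lemma~\ref{lem:length}, each block can be divided into at most $C_\e$ intervals of two kinds: intervals with at most two elements, and intervals with at least three elements on which $\sum\eta_j\le c\e$. Each interval of the second kind defines a smaller neck $N'$. If $c$ is small, Lemma~\ref{lem:local}(3) shows that the oscillation of $f^*$ on $N'\cap\Omega_0$ is at most $\e\|f\|$. The necks $N'$ have disjoint interiors. They form a locally finite family in $\Omega_0$, because $\nu$ is locally finite there. Put $\chi=\sum_{N'}\chi_{N'}$.

Take a locally finite Whitney partition of unity $\{\xi_n\}$ on $\Omega_0$, with $\xi_n$ supported in a disc $D(z_n,c\e r(z_n))$ and $\sum_n|\nabla\xi_n|\le C_\e/r$. By Lemma~\ref{lem:local}, the oscillation of $f^*$ on each of these discs is at most $\e\|f\|$.

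Let $\{\chi_i\}$ consist of the functions $\chi_{N'}$ and $(1-\chi)\xi_n$. Then (1) and (2) hold. Outside the necks $N$ we have $\sum_i|\nabla\chi_i|\le C_\e/r$. In each block this sum vanishes on all but $C_\e$ rings $A_j$, and on those it is at most $C_\e2^{-j}$. Therefore
\[
\sum_i\int f^*\frac{|\nabla\chi_i|}r\,dm\le
C_\e\Bigl(\int_Tf^*\frac{dm}{r^2}+\sum_N\sum_I\sup_{j\in I}s_j\Bigr).
\]
Now (3) follows from Lemma~\ref{lem:blocks} and Proposition~\ref{prop:thick}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}\label{sect:1}

Write $X=F^p_u$ and $Y=F^{p'}_v$, and let $\iota:X\odot Y\to F^1_\phi$ be the inclusion. By the Hahn--Banach theorem, every functional on $F^1_\phi$ is given by a bounded symbol of the same norm. So (2) says that $\iota^*$ is bijective, and this is equivalent to (1). For the same reason, the estimate for the symbols follows from the estimate for $\|f\|_\odot$. It remains to show that \eqref{eqn:test} is necessary and sufficient for (1).

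\subsection{Proof of the necessity}
If (1) holds, the open mapping theorem gives $\|f\|_\odot\le M\|f\|$ for some $M\ge1$. Since $|f(z)|\le E^p_u(z)E^{p'}_v(z)\|f\|_\odot$, we obtain \eqref{eqn:test}.

\subsection{Proof of the sufficiency}
Assume \eqref{eqn:test}, and take the partition of Theorem~\ref{thm:main4} with $\e=1/(2M)$, omitting the functions that vanish identically. Choose a point of $\Omega_i:=\Omega_0\cap\supp\chi_i$. Let $g_i$ and $h_i$ be functions in the unit balls of $X$ and $Y$ with largest modulus at that point. Then $\|g_ih_i\|\le1$ and, by \eqref{eqn:test} and Theorem~\ref{thm:main4}(2),
\begin{equation}\label{eqn:peak}
|g_ih_i|\ge\frac E{2M}\quad\text{on }\Omega_i .
\end{equation}
For $\zeta\in\Omega_i$ put
\[
S_{i,\zeta}(z):=\frac{g_i(z)h_i(z)}{g_i(\zeta)h_i(\zeta)}\,\frac1{z-\zeta}.
\]
Lemma~\ref{lem:local} gives $\|S_{i,\zeta}\|\lesssim M/(r(\zeta)E(\zeta))$. The difference of two of these functions has no pole, and it can be factored.

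\begin{lem}\label{lem:difference}
If $\zeta\in\Omega_i\cap\Omega_j$, then $\|S_{i,\zeta}-S_{j,\zeta}\|_\odot\le C_M/(r(\zeta)E(\zeta))$.
\end{lem}

\begin{proof}
By \eqref{eqn:peak} and Lemma~\ref{lem:local}, $|g_ih_i|\ge E/(4M)$ on $D(\zeta,t)$, where $t=cr(\zeta)/M$. Every $g\in X$ satisfies $|gh_i|\le\|g\|_XE$. Hence
\begin{equation}\label{eqn:dominate}
|g|\le4M\|g\|_X|g_i|\quad\text{on }D(\zeta,t).
\end{equation}
Suppose that $g(\zeta)=0$. Applying the Schwarz lemma to $g/g_i$ on this disc, we get
\[
\Bigl|\frac{g(z)}{z-\zeta}\Bigr|\le\frac{4M\|g\|_X|g_i(z)|+|g(z)|}t\qquad(z\in\Omega).
\]
So $\|g/(\cdot-\zeta)\|_X\le C_M\|g\|_X/r(\zeta)$. The same arguments apply to $Y$, and to $j$ in place of $i$.

Write $\tilde g=g/g(\zeta)$. By \eqref{eqn:dominate}, the norms of $\tilde g_i$ and $\tilde g_j$ are at most $4M/|g_i(\zeta)|$. Likewise, those of $\tilde h_i$ and $\tilde h_j$ are at most $4M/|h_i(\zeta)|$. The lemma now follows from \eqref{eqn:peak} and the identity
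\[
S_{i,\zeta}-S_{j,\zeta}=\frac{\tilde g_i-\tilde g_j}{z-\zeta}\,\tilde h_i+\tilde g_j\,\frac{\tilde h_i-\tilde h_j}{z-\zeta}.\qedhere
\]
\end{proof}

Let $f\in F^1_\phi$. The function $\chi_if/(g_ih_i)$, extended by zero outside $\supp\chi_i$, is bounded by $2M\|f\|$. If $\supp\chi_i$ has a point outside $\Omega_0$, that point is a removable singularity. So the $\db$-derivative of this function on $\C$ is $f\,\db\chi_i/(g_ih_i)$, which is bounded and has compact support. Liouville's theorem gives
\[
\chi_if=c_i\,g_ih_i+\frac1\pi\int f(\zeta)\,\db\chi_i(\zeta)\,S_{i,\zeta}\,dm(\zeta).
\]
Here $c_i$ depends linearly on $f$ and $|c_i|\le2M\|f\|$. Also, $c_i=0$ when $\supp\chi_i$ is bounded, that is, for all $i$ except at most one. Summing over $i$,
\begin{equation}\label{eqn:representation}
f=\sum_ic_i\,g_ih_i+\frac1\pi\sum_i\int f(\zeta)\,\db\chi_i(\zeta)\,S_{i,\zeta}\,dm(\zeta).
\end{equation}
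By Theorem~\ref{thm:main4}(3), the sum and the integrals converge absolutely in $L^1(e^{-\phi}dm)$. Since $\sum_j\chi_j=1$ and $\sum_i\db\chi_i=0$ on $\Omega_0$,
\[
\sum_i\db\chi_i(\zeta)\,S_{i,\zeta}=\sum_{i,j}\chi_j(\zeta)\,\db\chi_i(\zeta)\,(S_{i,\zeta}-S_{j,\zeta}).
\]
Now apply a functional $L\in(F^1_\phi)^*$, given by a bounded symbol, to \eqref{eqn:representation}. By Fubini's theorem, Lemma~\ref{lem:difference} and Theorem~\ref{thm:main4}(3),
\[
|L(f)|\le\|\iota^*L\|\Bigl(2M\|f\|+C_M\sum_i\int f^*\frac{|\nabla\chi_i|}r\,dm\Bigr)\le C_M\|\iota^*L\|\,\|f\| .
\]
Thus $\|L\|\le C_M\|\iota^*L\|$ for all $L$. It follows that $\iota$ is onto and that $\|f\|_\odot\le C_M\|f\|$. \qed

\section{Proof of Theorem~\ref{thm:main2} and Corollary~\ref{cor:l1}}\label{sect:2}

We start with an observation which is valid for any weight $u$ and any $p<\infty$. If $\{g_n\}$ is bounded in $F^p_u$ and tends to $0$ locally uniformly, then
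\begin{equation}\label{eqn:compact}
\int_Q|g_n|^pe^{-pu}dm\to0\quad\text{for every compact }Q\subset\Omega .
\end{equation}
Indeed, if $g\in F^p_u$ has the least possible order of vanishing at $z$, then $g_n/g\to0$ uniformly near $z$.

Embed $F^1_\phi$ in $C_0(\Omega)^*$ by $f\mapsto fe^{-\phi}dm$. By Montel's theorem and \eqref{eqn:compact}, its unit ball is weak-star compact, and on this ball the weak-star topology is that of locally uniform convergence. By the Krein--\v Smulian theorem, $F^1_\phi$ is weak-star closed and the point evaluations are weak-star continuous. So $F^1_\phi$ is a dual space. Moreover, the functionals with a symbol in $C_0(\Omega)$ form a closed subspace of $(F^1_\phi)^*$ which contains the point evaluations.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The spaces $X$ and $Y$ are reflexive and separable. If $b\in C_0(\Omega)$ and $g_n\to0$ weakly in $X$, then $bg_ne^{-u}\to0$ in $L^p$, by \eqref{eqn:compact}. Hence the operator with symbol $b$ is compact.

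Conversely, let $\Lambda(g,h)=L(gh)$ define a compact operator. By Theorem~\ref{thm:main1} and the remarks above, it is enough to show that $\Lambda$ is in the closed span of the forms $\Lambda_z$. Let $\mathcal B$ be the product of the unit balls of $X$ and $Y$ with their weak topologies. Both $\Lambda$ and the forms $\Lambda_z$ are continuous functions on the compact space $\mathcal B$.

Let $\lambda$ be a measure on $\mathcal B$ that annihilates every $\Lambda_z$. By separability, $\int gh\,d\lambda(g,h)$ exists as a Bochner integral in $X\odot Y$. It vanishes at every point of $\Omega$, so it is zero. Applying $L$ we get $\int\Lambda\,d\lambda=0$, and the Hahn--Banach theorem ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:l1}]
For $p=1$, $u=\phi$ and $v=0$, condition \eqref{eqn:test} holds with $M=1$. So \eqref{eqn:representation} factors the identity of $F^1_\phi$ through $\C\oplus L^1(\sigma)$, where $d\sigma=\sum_i|\nabla\chi_i|\,dm/(rE)$. An operator from such an $L^1$ space into a separable dual space factors through $\ell^1$ \cite{LS}. Thus $F^1_\phi$ is isomorphic to a complemented subspace of $\ell^1$. Every infinite dimensional subspace of this kind is isomorphic to $\ell^1$ \cite{Pel}.
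\end{proof}

\section{Proof of Theorem~\ref{thm:main3}}\label{sect:3}

By Theorem~\ref{thm:main1}, (2) implies (3). We show that (1) is sufficient for (2) and necessary for (3).

\subsection{Proof of the sufficiency}
Here $\Omega$ is any domain. Uniform perfectness is preserved under positive multiples, so we may assume that $\alpha+\beta=1$. We may also assume that $F^1_\phi\ne\{0\}$. Condition \eqref{eqn:perfect} excludes atoms in $\Omega$, hence $\Omega_0=\Omega$. Let $\delta$ correspond to $s=\frac45$. In this subsection the constants may depend on $\delta$, $\alpha$ and $\beta$.

We check \eqref{eqn:test} at a point, which we take to be $0$, with $r(0)=1$. By \eqref{eqn:local}, $E^1_\phi(0)\lesssim e^{\Re H_0(0)}$. By the symmetry between $\alpha$ and $\beta$, it is enough to find $g$ with
\begin{equation}\label{eqn:goal}
g(0)=e^{\alpha H_0(0)},\qquad\|g\|_{F^2_{\alpha\phi}}\lesssim1 .
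\end{equation}
We need a lemma of Frostman type.

\begin{lem}\label{lem:frostman}
There is a positive measure $\lambda$ on $D(0,C)$, of total mass $\Gamma\in[2/\alpha,C]$, such that $\lambda\le\mu$ on $\Omega$ and
\[
\lambda(D(y,t))\lesssim t^\kappa\qquad(y\in\Omega,\ t\ge r(y)),
\]
where $\kappa>0$ depends only on $\delta$.
\end{lem}

\begin{proof}
If $t>0$ and $r(y)\le t$, then the annulus $\{t<|w-y|<t/\delta\}$ has mass at least $\delta$. So it contains the centre of a closed disc of radius $t/100$ with mass at least $\delta_1$, where $\delta_1>0$ depends only on $\delta$. Call a closed disc \emph{rich} if its mass is at least $\delta_1$. Call a rich disc of radius $t$ \emph{terminal} if $r>\delta^2t/8$ on it.

Put $\theta=\delta/100$. Let $D$ be a rich disc of radius $t$ which is not terminal, and pick $y\in D$ with $r(y)\le\delta^2t/8$. Using the annuli around $y$ with inner radii $\delta^2t/8$ and $\delta t/4$, we find two rich discs of radius $\theta t$, the \emph{children} of $D$. Their doubles lie in $2D$ and are at distance at least $8\theta t$ from each other.

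Start with a rich disc of radius $t_0\ge1/100$, and give it mass $\delta_1$. Each non-terminal disc passes half of its mass to each child. Each terminal disc lies in $\Omega$, and we spread its mass over it in proportion to $\mu$. The mass which follows infinite branches ends up in $\{r=0\}=\C\setminus\Omega$. We obtain a measure of mass $\delta_1$ on the double of the initial disc, which is at most $\mu$ on $\Omega$.

If $r(y)\le t\le\delta^2\theta^nt_0/16$, then $D(y,t)$ meets no terminal disc of generation at most $n$, and it meets at most one doubled disc of generation $n$. So its measure is at most $2^{-n}\delta_1$. This gives the growth estimate, with $\theta^\kappa=\frac12$.

Finally, the annuli around $0$ with inner radii $(2/\delta)^k$, $k\ge0$, provide initial discs with disjoint doubles. We add the measures that correspond to the first $\lceil2/(\alpha\delta_1)\rceil$ of them.
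\end{proof}

Let $U_\lambda(z)=\int\log|z-y|\,d\lambda(y)$ and $W=U_\lambda-\frac\Gamma2\log(1+|z|^2)$. Then $W\le C$. The mean of $\log|\cdot-y|$ on $D(z,t)$ is at least $\log\max(|z-y|,t)-\frac12$. Since $r(z)\le1+|z|$, Lemma~\ref{lem:frostman} gives
\begin{equation}\label{eqn:mean}
\frac1{\pi t^2}\int_{D(z,t)}W\,dm\ge-C\qquad(z\in\Omega,\ r(z)/10\le t\le r(z)).
\end{equation}
Let $\xi\in C_c^\infty(D_0)$ be equal to $1$ on $\frac12D_0$. Apply H\"ormander's theorem with
\[
\psi=2\alpha(\phi-U_\lambda)+2\log|z|,\qquad a=\alpha\Gamma-1,\qquad\gamma=e^{\alpha H_0}\db\xi .
\]
The solution $V$ vanishes at $0$. By \eqref{eqn:local}, the holomorphic function $g=\xi e^{\alpha H_0}-V$ satisfies
\[
g(0)=e^{\alpha H_0(0)},\qquad\int_\Omega|g|^2e^{2\alpha(W-\phi)}dm\lesssim1 .
\]
It remains to remove $W$. Let $y\in\Omega$ and $z\in\frac12D_y$. We use the subharmonicity of $\log|ge^{-\alpha H_y}|$ on $D(z,r(y)/8)$, then \eqref{eqn:mean} and Jensen's inequality. This gives
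\[
|g(z)e^{-\alpha H_y(z)}|^2\lesssim\frac1{r(y)^2}\int_{D_y}|g|^2e^{2\alpha(W-\phi)}dm .
\]
By \eqref{eqn:local},
\[
\int_{\frac12D_y}|g|^2e^{-2\alpha\phi}dm\lesssim\int_{D_y}|g|^2e^{2\alpha(W-\phi)}dm .
\]
Integrating with respect to $dm(y)/r(y)^2$, we obtain \eqref{eqn:goal}. \qed

\subsection{Proof of the necessity}
Now $\Omega=\C$, and $\mu$ is infinite and has no atoms. Suppose that \eqref{eqn:perfect} fails for some $s$. Then there are discs $\overline D(z_n,t_n)$ of mass $a_n\ge s$ such that the annuli $\{t_n<|w-z_n|<nt_n\}$ have mass less than $1/n$.

For each $n$, the set of $\alpha\in[3/s,5/s]$ with $\dist(\alpha a_n,\Z)\ge\frac14$ has measure at least $1/(2s)$. So some $\alpha$ belongs to infinitely many of these sets. We replace $\phi$ by $\alpha\phi$. Then, for arbitrarily large $L$, an affine change of variable leads to
\begin{equation}\label{eqn:gap}
\begin{gathered}
\mu(\mathcal A)\le\frac1L,\quad\text{where }\mathcal A:=\{e^{-L}<|z|<e^L\},\\
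a:=\mu\bigl(\overline D(0,e^{-L})\bigr)\ge3,\qquad\dist(a,\Z)\ge\frac14 .
\end{gathered}
\end{equation}

Let $\|\cdot\|_2$ be the norm of $L^2(e^{-2\phi}dm)$, and let $P$ be the orthogonal projection onto $F^2_\phi$. As $\mu$ has no atoms, $e^{-2\phi}$ is locally integrable.

The space $F^2_\phi$ has infinite dimension. Indeed, let $\lambda$ be the restriction of $\mu$ to a large disc. H\"ormander's theorem, with $\psi=2(\phi-U_\lambda)+2\log|z|$, corrects a cutoff function to an entire function $g\ne0$ with
\[
\int_\C|g|^2e^{-2(\phi-U_\lambda)}(1+|z|^2)^{-2}dm<\infty .
\]
Then $z^kg\in F^2_\phi$ for $0\le k\le\lambda(\C)-2$.

Since zeros can be divided out, $K:=(E^2_\phi)^2$ is positive everywhere. Let $k_z$ be the normalized reproducing kernel at $z$, and put
\[
d\sigma:=Ke^{-2\phi}dm,\qquad Z:=\{\tfrac12\le|z|\le2\}.
\]
The measure $\sigma$ is locally finite, and $\sigma(\C)=\dim F^2_\phi=\infty$.

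\begin{lem}\label{lem:gap}
If \eqref{eqn:gap} holds and $L$ is large, then:
\begin{enumerate}
\item $\sigma(Z)\lesssim1/L$.
\item $\|(I-P)(\one_\D g)\|_2\lesssim\|\one_Zg\|_2$, for every $g$ holomorphic on $D(0,3)$.
\item $\sigma(\D)\ge\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\mathcal A$ write $\phi=h+U$, with $h$ harmonic and
\[
U(z)=\int_{\mathcal A}\log\frac{|z-y|}{2e^L}\,d\mu(y)\le0 .
\]
By Jensen's inequality, $\int_Ze^{-2U}dm\lesssim1$. Let $g$ be in the unit ball of $F^2_\phi$. The function $|zg|^2e^{-2h}$ is subharmonic, so its mean on the circle $|z|=e^t$ is convex in $t$. The integral of this mean over $(-L,L)$ is at most $1$. Hence the mean is $O(1/L)$ for $|t|\le2$, and $|g|^2e^{-2h}\lesssim1/L$ on $Z$. Taking the supremum over $g$ and integrating, we get (1).

(2) Let $\xi$ be a fixed smooth function which coincides with $\one_\D$ outside $Z$. It is enough to solve $\db V=g\,\db\xi$ with $\|V\|_2\lesssim\|g\,\db\xi\|_2$. The argument is that of the magnetic Hardy inequality of Laptev and Weidl \cite{LW}.

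Assume first that $\phi$ is smooth. Put $\mathcal D_1=\partial-\partial\phi$ and $\mathcal D_2=\db+\db\phi$, so that $\mathcal D_2^*=-\mathcal D_1$ in $L^2(dm)$. For $y\in C_c^\infty(\C)$,
\[
\int|\mathcal D_1y|^2dm=\int|\mathcal D_2y|^2dm+\frac12\int|y|^2\Delta\phi\,dm\ge\int|\mathcal D_2y|^2dm .
\]
In polar coordinates $z=te^{i\theta}$,
\[
z\mathcal D_1-\overline z\mathcal D_2=-i\partial_\theta-t\,\partial_t\phi .
\]
The mean of $t\,\partial_t\phi$ on the circle $|z|=t$ is $\mu(D(0,t))$. So on this circle the above self-adjoint operator has spectrum $\Z-\mu(D(0,t))$. For $\frac12\le t\le2$ the spectrum is at distance at least $\frac15$ from $0$. Therefore
\[
\int_Z|y|^2dm\lesssim\int|\mathcal D_1y|^2dm .
\]
Since $\mathcal D_2(Ve^{-\phi})=e^{-\phi}\db V$, the Hahn--Banach theorem gives the required solution.

In general, we apply this to radial mollifications $\phi_n\downarrow\phi$. For $n$ large and $\frac12\le t\le2$, their Riesz masses on $D(0,t)$ lie in $[a,a+1/L]$. A weak limit of the solutions has the required bound.

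(3) Let $t=e^{-L}$. On $D(0,3)$ write $\phi=\Re H+U_1+U_2$. Here $U_1$ and $U_2$ are the logarithmic potentials of the restrictions of $\mu$ to $\overline D(0,t)$ and to the rest of $D(0,3)$. For $g=e^H$ we have
\[
\|\one_Zg\|_2^2\lesssim3^{2a},\qquad t^2(2t)^{-2a}\lesssim\|\one_\D g\|_2^2 .
\]
Since $a\ge3$, the quotient $\|\one_Zg\|_2/\|\one_\D g\|_2$ tends to $0$ as $L\to\infty$. By (2), the nonzero function $P(\one_\D g)$ has at least half of its squared norm in $\D$. This implies (3).
\end{proof}

We apply Lemma~\ref{lem:gap}(2) to an orthonormal basis of $F^2_\phi$ and use (1). It follows that the Hilbert--Schmidt norm of $(I-P)\one_\D P$ is at most $\e:=CL^{-1/2}$. The square of this norm is the trace of $\mathcal T-\mathcal T^2$, where $\mathcal T=P\one_\D P$. In terms of the continuous function $\vartheta(z):=\|\one_\D k_z\|_2^2$, this trace equals
\[
\int_\D(1-\vartheta)\,d\sigma=\int_{\C\setminus\D}\vartheta\,d\sigma\le\e^2 .
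\]
Now $\sigma(\D)\ge\frac12$ and $\sigma(\C\setminus\D)=\infty$. So, for $L$ large, $\vartheta$ takes values above and below $\frac12$, and there is $z$ with $\vartheta(z)=\frac12$.

Put $g=P(\one_\D k_z)$ and $h=k_z-g$. Then $g(z)=h(z)=\frac12K(z)^{1/2}$. On the other hand, $g$ and $h$ are within $\e$ of the functions $\one_\D k_z$ and $\one_{\C\setminus\D}k_z$, whose product is zero. Hence $\|gh\|_{F^1_{2\phi}}\le2\e$, and every symbol $b$ of $\Lambda_z$ satisfies
\[
\|b\|_\infty\ge\frac{K(z)}{8\e}=\frac{\|\Lambda_z\|}{8\e}.
\]
Since $\e$ can be arbitrarily small, the open mapping theorem shows that some bounded Hankel form on $F^2_\phi\times F^2_\phi$ has no bounded symbol. \qed

\end{document}
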